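\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The fibre theorem for quadratic modules]{An algebraic proof of the fibre theorem for quadratic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cimpri\v c, Marshall and Netzer \cite{CMN} generalized Schm\"udgen's
fibre theorem on the moment problem \cite{S2} to quadratic modules.
Their theorem has two parts, and the known proofs of both rest on
duality and measure theory. We prove the whole theorem by short
computations inside the algebra, using neither linear functionals nor
measures. The first part comes from Bernoulli's inequality. The second
comes from the same inequality and the formula for the variance of the
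binomial distribution.
\end{abstract}

\maketitle

In Section 1 we fix notation and state the three textbook facts that
are needed.

In Section 2 we state the fibre theorem in the form given in
\cite[Theorem 2.8]{CMN}; see Theorem \ref{main}. We discuss the earlier
proofs and then give the new one. Both parts depend on a single chain
of inequalities; see Lemma \ref{key}.

The second part of the theorem assumes that the algebra has countable
dimension. Section 3, an appendix, shows by an example that this
assumption cannot simply be omitted.

\section{Quadratic Modules and Their Closures}

Throughout, $A$ is a commutative $\R$-algebra with $1$, and $\sum A^2$
is the set of its sums of squares. We give $A$ the \textit{finest
locally convex topology}, in which the convex, symmetric, absorbent
sets are a base of neighborhoods of $0$. Every linear map from $A$ to
$A$ or to $\R$ is then continuous. For $C\subseteq A$ we write
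$\overline{C}$ for the closure of $C$, and $C^{\ddagger}$ for the set
of limits of sequences in $C$. If $v+\frac1n w\in C$ for all integers
$n\ge 1$, then $v\in C^{\ddagger}\subseteq\overline{C}$.

A set $M\subseteq A$ is a \textit{quadratic module} if it contains $1$
and is closed under addition and under multiplication by squares. These
operations are continuous, so $\overline{M}$ is a quadratic module too.
Once a quadratic module has been specified, $u\le v$ means that $v-u$
belongs to it. Such inequalities can be chained, added, and multiplied
by sums of squares. We will use the identities
\begin{align}
4h&=(h+1)^2-(h-1)^2,\label{span}\\
2(1-f^2)&=(1+f)^2(1-f)+(1-f)^2(1+f).\label{square}
\end{align}
By \eqref{span}, the squares span $A$, and the only quadratic module
containing $-1$ is $A$. By \eqref{square}, a quadratic module
containing $1+f$ and $1-f$ contains $1-f^2$.

A quadratic module $Q$ is a \textit{semiordering} if $Q\cup -Q=A$ and
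$Q\cap -Q$ is a prime ideal. The semiorderings that contain $M$ form
the set $\mathcal{Y}_M$. We say that $u<v$ on $\mathcal{Y}_M$ if
$v-u\in Q\setminus -Q$ for each $Q\in\mathcal{Y}_M$.

The following standard facts are used without proof.

\begin{enumerate}
\item[(A)] A quadratic module which does not contain $-1$ is contained
in a semiordering \cite[Section 5.3]{M}.
\item[(B)] A polynomial in $\R[t]$ which is nonnegative on $\R$ is a
sum of squares in $\R[t]$.
\item[(C)] For integers $d\ge 1$ and $0\le k\le d$, put
$$\mu_k:=\frac{2k-d}{d},\qquad
\beta_k(t):=2^{-d}\binom{d}{k}(1+t)^k(1-t)^{d-k}.$$
Then, in $\R[t]$,
$$\sum_{k=0}^d\beta_k(t)=1,\qquad
\sum_{k=0}^d\beta_k(t)(t-\mu_k)^2=\frac{1-t^2}{d}.$$
\end{enumerate}

The last formula is the variance identity
$$\sum_{k=0}^d\binom dk x^k(1-x)^{d-k}\Big(x-\frac kd\Big)^2=\frac{x(1-x)}{d},$$
written in the variable $t=2x-1$.

\section{The Fibre Theorem}

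For a quadratic module $M$, an element $f\in A$ and $\lambda\in\R$, put
$M_\lambda:=M+(f-\lambda)A$.

\begin{theorem}[{\cite[Theorem 2.8]{CMN}}]\label{main}
Let $M$ be any quadratic module of $A$, let $f\in A$, and let $a,b$ be
real numbers.
\begin{enumerate}
\item Suppose $a<f<b$ on $\mathcal{Y}_M$. Then $b-f$ and $f-a$ lie in
$M^{\ddagger}$.
\item Suppose that the vector space $A$ has countable dimension, and
that $b-f$ and $f-a$ lie in $\overline{M}$. Then
$\overline{M}=\bigcap_{a\le\lambda\le b}\overline{M_\lambda}$.
\end{enumerate}
\end{theorem}

The proof of (1) in \cite[Lemma 2.9]{CMN} begins with an argument of
Schm\"udgen \cite{S1}, which bounds all even powers of $f$ in terms of
one element $p$. We keep this step. That proof then constructs an
interior point of an auxiliary cone, applies the Separation Theorem,
represents functionals by measures using Hamburger's Theorem, and
estimates the supports of these measures. Lemma \ref{key} below
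replaces all four steps. For preorderings describing compact sets, a
different algebraic argument was found earlier by Berr and W\"ormann
\cite{BW}.

For (2), the reader of \cite{CMN} is referred to
\cite[Theorem 4.4.1]{M} and \cite{N2}. Schm\"udgen's original proof for
preorderings \cite{S2} uses the decomposition theory of states on
$*$-algebras. Netzer \cite{N1} and Marshall \cite{M} simplified it by
using the Radon--Nikodym Theorem to decompose a positive functional
along the fibres; see also \cite[Section 13.10]{S3}.

We patch inequalities together instead of decomposing functionals.
Patching by a partition of unity was used for sequential closures in
\cite[Theorem 5.3]{KMS} and \cite[Theorem 4.1]{N3}, and these are the
closest precedents for our proof of (2). They require a degree bound
that is uniform over the fibres, which is not available here. The use
of a quadratic error term together with (C) is the idea of Bernstein's
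proof of the Weierstrass Approximation Theorem \cite{B}. The
neighborhoods $U$ that appear below are known from
\cite[Section 4.1]{S0} and \cite[Section 3]{Sz}.

\begin{lemma}\label{key}
Let $M$ be a quadratic module of $A$. Suppose $f,p\in A$ satisfy
$p-f^{2n}\in M$ for all $n\ge 1$. Then $(1+f)m$ and $(1-f)m$ lie in
$M^{\ddagger}$ for every $m\in M$.
\end{lemma}

\begin{proof}
The convex function $t^{2n}$ lies above its tangents at $t=\mp1$, i.e.,
$t^{2n}+2n(1\pm t)\ge 1$ on $\R$. (This is Bernoulli's inequality.) By
(B), $f^{2n}+2n(1\pm f)\in\sum A^2$. Multiply this element by $2m$ and
use $0\le (f^{2n}-m)^2$. With respect to $M$, this gives
$$-4n(1\pm f)m\ \le\ 2f^{2n}m\ \le\ f^{4n}+m^2\ \le\ p+m^2.$$
Thus $(1\pm f)m+\frac{1}{4n}(p+m^2)\in M$ for all $n\ge 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $a\ge b$ is trivial. In (1), $\mathcal{Y}_M$ is then empty, so
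$M=A$ by (A). In (2), if $a=b$ then $M_a\subseteq\overline{M}$ by
\eqref{span}. If $a>b$ then $\overline{M}$ contains the negative number
$b-a$, so it equals $A$, the empty intersection. So let $a<b$.
Replacing $f$ by $(2f-a-b)/(b-a)$, we may assume $a=-1$ and $b=1$.

\smallskip
(1) Here $\le$ refers to $M$. Let $Q\in\mathcal{Y}_M$. The element
$1-f^2=(1+f)(1-f)$ lies in $Q$, by \eqref{square}, and it does not lie
in the prime ideal $Q\cap -Q$. Hence $f^2-1\notin Q$. So no
semiordering contains the quadratic module $M+(f^2-1)\sum A^2$. By (A)
this module contains $-1$, i.e., $1\le p(1-f^2)$ for some
$p\in\sum A^2$. Multiplying by $1+f^2+\dots+f^{2n}$, we get
$$f^{2n}\ \le\ 1+f^2+\dots+f^{2n}\ \le\ p(1-f^{2n+2})\ \le\ p.$$
Lemma \ref{key}, with $m=1$, yields $1\pm f\in M^{\ddagger}$.

\smallskip
(2) Here inequalities in $A$ refer to $N:=\overline{M}$. By
\eqref{square} we have $f^2\le 1$, so $f^{2n}\le f^{2n-2}\le\dots\le 1$.
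Since $N$ is closed, Lemma \ref{key} with $p=1$ yields
\begin{equation}\label{mult}
(1+f)N\subseteq N,\qquad (1-f)N\subseteq N.
\end{equation}

Clearly $N\subseteq\overline{M_\lambda}$ for each $\lambda$. Conversely,
suppose $g\in\overline{M_\lambda}$ for all $\lambda\in[-1,1]$, and let
$V$ be a convex neighborhood of $0$. Since $N$ is closed, it suffices
to show that $g+V$ meets $N$.

Choose squares $s_1,s_2,\dots$ which span $A$, and scale them by
positive reals so that $3\cdot 2^is_i\in V$. Put $q_n:=s_1+\dots+s_n$.
Then $0\le q_1\le q_2\le\cdots$, and $3q_n\in V$ by convexity. The set
$$U:=\{u\in A\mid -q_n\le u\le q_n\text{ for some } n\}$$
is convex and symmetric, and it is absorbent because it also contains
every $s_i$. So $U$ is a neighborhood of $0$.

\smallskip
Claim: There are an integer $n\ge1$ and a real $c>0$ such that
\begin{equation}\label{quad}
0\le g+3q_n+c(f-\mu)^2
\end{equation}
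for all $\mu\in[-1,1]$.

\smallskip
Inequality \eqref{quad} persists when $n$ or $c$ is increased, and
$[-1,1]$ is compact. So it is enough to find $n$ and $c$ that work for
all $\mu$ near a given $\lambda\in[-1,1]$. Since $g+U$ meets
$M_\lambda$, there are $u\in U$ and $h\in A$ with
$0\le g+u+(f-\lambda)h$. Choose a real $\epsilon>0$ with
$\epsilon h,\epsilon h^2\in U$, and then $n$ such that $u$,
$\pm\epsilon h$ and $\epsilon h^2$ are all $\le q_n$. If
$|\mu-\lambda|<\epsilon$, then $(\mu-\lambda)h\le q_n$, and
\begin{align*}
0&\le g+u+(\mu-\lambda)h+(f-\mu)h\\
&\le g+2q_n+\epsilon h^2+\tfrac{1}{4\epsilon}(f-\mu)^2\\
&\le g+3q_n+\tfrac{1}{4\epsilon}(f-\mu)^2.
\end{align*}
The second line uses
$0\le\frac{1}{4\epsilon}\big(2\epsilon h-(f-\mu)\big)^2$. This proves
the Claim.

\smallskip
Now let $d\ge 1$, and take $\mu_k$ and $\beta_k$ as in (C). By
\eqref{mult}, we may multiply inequality \eqref{quad} for $\mu=\mu_k$ by
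$\beta_k(f)$. Summing over $k$ gives
$$0\le g+3q_n+\frac{c}{d}(1-f^2).$$
Neither $n$ nor $c$ depends on $d$. Letting $d\to\infty$, we obtain
$g+3q_n\in N$. Thus $g+V$ meets $N$.
\end{proof}

Note: The dimension of $A$ was used only to make $U$ absorbent. So (2)
holds, with the same proof, whenever there are
$s_1,s_2,\ldots\in\overline{M}$ such that each element of $A$ is $\le$
a positive multiple of some $s_i$. This covers archimedean quadratic
modules in algebras of any dimension. Ordered vector spaces satisfying
a condition of this kind are studied in \cite{Sz}, by means of extremal
functionals and the Krein--Milman Theorem.

\section{Appendix}

We show that Theorem \ref{main} (2) fails for general $A$. Let
$$A:=\bigcap_{1\le r<\infty}L^r[0,1]$$
be the real Arens algebra \cite{A}, and let $M$ consist of its elements
that are nonnegative almost everywhere. This quadratic module is
closed, since it is defined by the linear inequalities
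$\int_E h\,dt\ge 0$, with $E\subseteq[0,1]$ measurable. Let $f(t):=t$,
so that $f,1-f\in M$.

Fix $\lambda\in[0,1]$. The function $w(t):=-\log|t-\lambda|$ belongs to
$M$. For $n\ge 1$, the function $v_n:=\min\{0,\frac1n w-1\}$ is bounded,
and it vanishes where $|t-\lambda|\le e^{-n}$. So $v_n/(f-\lambda)$ is
bounded, and $v_n\in(f-\lambda)A$. It follows that
$$-1+\tfrac1n w=\max\{0,\tfrac1n w-1\}+v_n\in M_\lambda$$
for all $n$, and therefore $-1\in\overline{M_\lambda}$. Hence
$\overline{M_\lambda}=A$ for every $\lambda\in[0,1]$, whereas
$\overline{M}=M\ne A$.

\begin{thebibliography}{99}

\bibitem{A} R. Arens, \textit{The space $L^{\omega}$ and convex
topological rings}, Bull. Amer. Math. Soc. \textbf{52} (1946), 931--935.

\bibitem{B} S. Bernstein, \textit{D\'emonstration du th\'eor\`eme de
Weierstrass fond\'ee sur le calcul des probabilit\'es}, Comm. Soc. Math.
Kharkov \textbf{13} (1912), 1--2.

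\bibitem{BW} R. Berr, T. W\"ormann, \textit{Positive polynomials on
compact sets}, Manuscripta Math. \textbf{104} (2001), 135--143.

\bibitem{CMN} J. Cimpri\v c, M. Marshall, T. Netzer, \textit{Closures of
quadratic modules}, arXiv:0904.1468 (2009).

\bibitem{KMS} S. Kuhlmann, M. Marshall, N. Schwartz, \textit{Positivity,
sums of squares and the multi-dimensional moment problem II}, Adv. Geom.
\textbf{5} (2005), 583--606.

\bibitem{M} M. Marshall, \textit{Positive Polynomials and Sums of
Squares}, Math. Surveys Monogr. \textbf{146}, Amer. Math. Soc., 2008.

\bibitem{N1} T. Netzer, \textit{An elementary proof of Schm\"udgen's
theorem on the moment problem of closed semi-algebraic sets}, Proc.
Amer. Math. Soc. \textbf{136} (2008), 529--537.

\bibitem{N2} T. Netzer, \textit{Positive Polynomials, Sums of Squares
and the Moment Problem}, doctoral thesis, Universit\"at Konstanz, 2008.

\bibitem{N3} T. Netzer, \textit{Positive polynomials and sequential
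closures of quadratic modules}, Trans. Amer. Math. Soc. \textbf{362}
(2010), 2619--2639.

\bibitem{S0} K. Schm\"udgen, \textit{Unbounded Operator Algebras and
Representation Theory}, Birkh\"auser, 1990.

\bibitem{S1} K. Schm\"udgen, \textit{The $K$-moment problem for compact
semi-algebraic sets}, Math. Ann. \textbf{289} (1991), 203--206.

\bibitem{S2} K. Schm\"udgen, \textit{On the moment problem of closed
semi-algebraic sets}, J. Reine Angew. Math. \textbf{558} (2003),
225--234.

\bibitem{S3} K. Schm\"udgen, \textit{The Moment Problem}, Grad. Texts in
Math. \textbf{277}, Springer, 2017.

\bibitem{Sz} M. Sch\"otz, \textit{Gelfand--Naimark theorems for ordered
$^*$-algebras}, arXiv:1906.08752.

\end{thebibliography}

\end{document}
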